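\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\af}{\mathfrak a}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{On the Hilbert function of a numerical semigroup ring with four generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the ring of a numerical semigroup with four generators, and let $d$ be the least degree of an equation of its tangent cone. It is an open problem whether the Hilbert function of $R$ is non-decreasing. We show that it decreases in at most $2d^2+d-2$ degrees, whatever the multiplicity and the number of equations of $R$. We also show that the Hilbert function of an ideal generated by three of the four monomial generators of $R$ never decreases. The original problem is not settled in full.
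\end{abstract}
\maketitle

\section*{Introduction}

Let $n_1,\dots,n_4$ be positive integers with greatest common divisor $1$, in any order, and let $H$ be the semigroup they generate. For a field $K$ we write $R=K[H]=S/I$, where $S=K[x_1,\dots,x_4]$ and $x_i$ is mapped to $t^{n_i}$. Let $\mm=(t^{n_1},\dots,t^{n_4})$. The {\em Hilbert function} of an $\mm$-primary ideal $\af$ is $\HF_\af(k)=\dim_K\af^k/\af^{k+1}$, and we put $\HF=\HF_\mm$. Thus $\HF$ is the Hilbert function of the tangent cone $\gr_\mm R=S/I^*$, where $I^*$ is generated by the lowest degree forms of the elements of $I$. We say that $\HF$ {\em decreases in degree $k$} if $\HF(k)<\HF(k-1)$.

Sally asked whether a one-dimensional Cohen--Macaulay local ring of small embedding dimension has a non-decreasing Hilbert function. In the equicharacteristic case Elias \cite{El} proved this for embedding dimension three, whereas Gupta and Roberts \cite{GR} found a counterexample of embedding dimension four. Their example is not a semigroup ring. Among numerical semigroups, the counterexample of Herzog and Waldi \cite{HW} has ten generators, and Gorenstein counterexamples with many generators were given in \cite{OST}.

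For four generators the question is open. The positive results known to us assume a special structure. They cover Buchsbaum tangent cones \cite{CJZ}, various families of symmetric semigroups \cite{AM,AKN}, and pseudo-symmetric semigroups \cite{Sa}. See also \cite{Pu2} for quotients of two-dimensional rings of minimal multiplicity. Our main result applies to every semigroup with four generators.

\medskip\noindent
{\bf Theorem \ref{thm:main}.} {\it Let $H$ be minimally generated by four elements, and let $d$ be the least degree of a nonzero form in $I^*$. Then $\HF$ decreases in at most $2d^2+d-2$ degrees. If it decreases in degree $k$, then $I^*$ has a minimal generator of degree $e$ with $k-2d<e\le k$.}

\medskip
The first assertion is not a consequence of the second, since even for $d=2$ the number of generators of $I^*$ is unbounded \cite{Br}. The theorem does not exclude a decrease in the exceptional degrees, so it falls short of answering Sally's question for four generators. For a closely related filtration we obtain monotonicity without exceptions.

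\medskip\noindent
{\bf Theorem \ref{thm:ideal}.} {\it The Hilbert function of the ideal $(t^{n_1},t^{n_2},t^{n_3})$ of $R$ is non-decreasing.}

\medskip
For ideals with two generators this is known in any equicharacteristic one-dimensional Cohen--Macaulay local ring, by a theorem of Puthenpurakal \cite[Theorem 3.6]{Pu}. When $n_4\in\langle n_1,n_2,n_3\rangle$, Theorem \ref{thm:ideal} is the monomial case of the theorem of Elias.

In Section \ref{sec:factor} we reduce to the case that the equations of low degree are all divisible by one variable. The use of general linear forms there is in the spirit of Eakin and Sathaye \cite{ES}, and the distinction according to a common factor is familiar from the study of graded Artinian algebras, see for instance \cite{MNZ}. Section \ref{sec:ineq} contains the main tool. We express $\HF(k)-\HF(k-1)$ by the minors of two matrices over $K[\tau]$, and we bound it from below by lifting these matrices to two variables. The construction uses the equivariant monomial modules of Bayer and Sturmfels \cite{BS}, the relabeling of resolutions of Gasharov, Peeva and Welker \cite{GPW}, and the simplest case of the structure theorem of Buchsbaum and Eisenbud \cite{BE}. The two theorems are proved in Sections \ref{sec:ideal} and \ref{sec:main}. Section \ref{sec:example} gives a family of examples in which the inequalities are nearly or exactly attained.

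\section{Equations with a common factor}\label{sec:factor}

The Hilbert functions above count monomials, so they do not depend on $K$. We may therefore assume that $K$ contains elements $\xi_1,\xi_2,\xi_3$ which are algebraically independent over the prime field.

For an integer vector $\lambda$ we write $\lambda=\lambda^+-\lambda^-$ for the decomposition into positive and negative part, and $|\lambda|$ for the sum of the coordinates. For $\lambda\in\ZZ^4$ we put $\bar\lambda=(\lambda_1,\lambda_2,\lambda_3)$. Let
\[
L=\{\lambda\in\ZZ^4:\ \lambda_1n_1+\dots+\lambda_4n_4=0\}.
\]
A {\em move} is a nonzero $\lambda\in L$ with $|\lambda|\ge0$, and its {\em degree} is $|\lambda^-|$. The ideal $I^*$ is generated by the monomials $x^{\lambda^-}$ for the moves with $|\lambda|>0$, together with the binomials $x^{\lambda^+}-x^{\lambda^-}$ for the moves with $|\lambda|=0$.

We begin with an Euler characteristic computation.

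\begin{Lemma}\label{lem:koszul}
Let $A$ be a one-dimensional affine $K$-domain or a localization of one. Let $N_0\supset N_1\supset N_2$ be nonzero fractional ideals of $A$, and let $\ell_1,\ell_2\in A$ be nonzero elements with $\ell_iN_j\subset N_{j+1}$ for $j=0,1$. If $H_0$ and $H_1$ denote the homology of the Koszul complex $0\to N_0\to N_1^{\oplus2}\to N_2\to0$, then
\[
\dim N_1/N_2-\dim N_0/N_1=\dim H_1-\dim H_0 .
\]
\end{Lemma}

\begin{proof}
The homology of the Koszul complex of $\ell_1,\ell_2$ on $N_0$ consists of the kernel and the cokernel of $\ell_2$ on the finite-dimensional space $N_0/\ell_1N_0$. So its Euler characteristic is zero. The given complex is a subcomplex with $H_2=0$, and the quotient complex is $(N_0/N_1)^{\oplus 2}\to N_0/N_2$. The formula follows by additivity.
\end{proof}

Assume now that $H$ is minimally generated by $n_1,\dots,n_4$. Let $J_k$ be the ideal generated by the forms in $I^*$ of degree at most $k$, and let $k_1\ge d$ be the least $k$ for which these forms have no common factor.

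\begin{Lemma}\label{lem:factor}
{\em (a)} $\HF$ does not decrease in any degree $k\ge k_1+d-2$.

{\em (b)} If $J_k$ is principal, then $\HF$ does not decrease in degree $k$.

{\em (c)} If $J_{k_1-1}$ is not principal, then after renumbering the variables every move $\lambda$ of degree less than $k_1$ has $\lambda_4<0$.
\end{Lemma}

\begin{proof}
(a) Since $K$ is infinite, $I^*$ contains coprime forms $f,f'$ of degrees $d$ and $k_1$. For general linear forms $\ell_1,\ell_2$, the ring $S/(f,f',\ell_1,\ell_2)$ vanishes in degrees $\ge d+k_1-1$. By Nakayama's lemma, $\mm^{k+1}=(\ell_1,\ell_2)\mm^k$ in $R_\mm$ for $k\ge k_1+d-2$. Now apply Lemma \ref{lem:koszul}.

(b) Up to degree $k$, the function $\HF$ is the Hilbert function of $S/J_k$.

(c) Suppose that $J_{k_1-1}$ contains no monomial. Then it is generated by binomials in $I$. One of them has degree $d$, and it is irreducible because $I$ is prime. It must be the common factor, so $J_{k_1-1}$ is principal, a contradiction. Hence the common factor is a monomial, say divisible by $x_4$. No binomial $x^{\lambda^+}-x^{\lambda^-}$ is divisible by $x_4$. So each move of degree less than $k_1$ has $|\lambda|>0$, and $x_4$ divides $x^{\lambda^-}$.
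\end{proof}

\section{An inequality for monomial modules}\label{sec:ineq}

Let $R_0=K[t^{n_1},t^{n_2},t^{n_3}]$, let $\nn$ be its graded maximal ideal, and put $\nn^e=R_0$ for $e\le0$. Let $g=\gcd(n_1,n_2,n_3)$ and $L_0=\{\lambda\in L:\lambda_4=0\}$. The lattice $L_0$ has rank two, and the last coordinates of the elements of $L$ form the group $g\ZZ$.

Fix an integer $\beta\ge g-1$ and nonnegative integers $r_0,\dots,r_\beta$. We consider the $R_0$-modules
\[
M_e=\sum_{i=0}^\beta t^{in_4}\nn^{\,r_i+e}\qquad(e\in\ZZ),
\]
and our aim is a lower bound for
\[
\Delta=\dim M_{-1}/M_0-\dim M_{-2}/M_{-1}.
\]

For $0\le j<g$ let $V_j=\{\lambda\in L:0\le j-\lambda_4\le\beta\}$, and let $V$ be the disjoint union of the $V_j$. The elements of $V$ are called {\em vertices}. A vertex $\lambda\in V_j$ has {\em level} $i(\lambda)=j-\lambda_4$ and {\em height} $h(\lambda)=|\bar\lambda|+r_{i(\lambda)}$. The level identifies $V/L_0$ with $\{0,\dots,\beta\}$. Whenever several vertices are considered together, they lie in the same $V_j$.

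For a finite nonempty set $F\subset V_j$, let $m_F=(Y_F,h_F)\in\ZZ^3\times\ZZ$ be the componentwise maximum of the vectors $(\bar\lambda,h(\lambda))$ with $\lambda\in F$. We put
\[
a(F)=\max\{|Y_F|,h_F\}.
\]
In particular $a(\lambda)=h(\lambda)$ for a single vertex. A {\em splitting} is a pair of rational valued functions $p,q$ on these sets $F$, with a common denominator, such that
\begin{enumerate}
\item[(i)] $p+q=a$;
\item[(ii)] $p(F)\le p(F')$ and $q(F)\le q(F')$ whenever $m_F\le m_{F'}$;
\item[(iii)] there is a linear map $\varphi\colon L_0\to\QQ$ with $p(F+\mu)=p(F)+\varphi(\mu)$ for $\mu\in L_0$.
\end{enumerate}
A {\em successor map} is a map $s\colon V\to V$ which preserves each $V_j$, commutes with translation by $L_0$, and has no periodic points. Its {\em cost} for $p$ is
\[
C_p(s)=\sum_{\lambda\in V/L_0}\bigl(p(\{\lambda,s\lambda\})-p(\lambda)\bigr).
\]
The cost $C_q(s)$ is defined in the same way.

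\begin{Proposition}\label{prop:ineq}
For any splitting $p,q$ and any successor maps $s,s'$ one has
\[
\Delta\ge-C_p(s)-C_q(s').
\]
\end{Proposition}

\begin{proof}
Each $M_e$ is the direct sum of the parts spanned by the powers $t^c$ with $c\equiv jn_4 \pmod g$. Both sides are sums over $j$, so we fix $j$ and write $M_e$ and $V$ for the corresponding parts.

{\em Step 1: a complex over $K[\tau]$.} Grade $S'=K[x_1,x_2,x_3,z]$ by $\deg x_i=1$ and $\deg z=-1$. Then $M=\bigoplus_eM_e$ is a graded $S'$-module, where $z$ acts as the inclusion $M_e\subset M_{e-1}$. Let $\widetilde M$ be the $S'$-module generated by the Laurent monomials $x^{\bar\lambda}z^{h(\lambda)}$ with $\lambda\in V$. An element $\mu\in L_0$ acts on $\widetilde M$ as multiplication by $x^{\bar\mu}z^{|\bar\mu|}$. The map
\[
x^Yz^c\longmapsto t^{Y_1n_1+Y_2n_2+Y_3n_3+jn_4}\in M_{|Y|-c}
\]
identifies $M$ with the quotient of $\widetilde M$ by this action. Passing to this quotient is an equivalence from equivariant $\ZZ^4$-graded modules to $\ZZ^4/L_0$-graded modules \cite[Section 3]{BS}. As $S'$ is Noetherian, there is thus an equivariant exact sequence
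\[
F_2\to F_1\to F_0\to\widetilde M\to0
\]
in which the $F_i$ are $\ZZ^4$-graded free modules with finitely many orbits of basis elements.

We take $V$ as the basis of $F_0$. As basis of $F_1$ we take pairs $\{\lambda,\lambda'\}$, each mapped to the usual relation between two monomials. We may include the pairs $\{\lambda,s\lambda\}$ for any finite number of successor maps $s$. A homogeneous syzygy is a monomial multiple of one whose degree is the maximum of the degrees of the basis elements it involves. Hence all basis elements can be chosen with degrees of the form $m_F$, and by (ii) we may regard $a,p,q$ as functions of these degrees.

Let $\ell_1=\xi_2x_1-\xi_1x_2$ and $\ell_2=\xi_3x_1-\xi_1x_3$. Then $S'/(\ell_1,\ell_2)=K[u,z]$ with $x_i=\xi_iu$. We divide $F_2\to F_1\to F_0$ by $L_0$, tensor with $K[u,z]$, and take the part of degree zero. The result is a complex
\[
K[\tau]^{b_2}\xrightarrow{\ B\ }K[\tau]^{b_1}\xrightarrow{\ A\ }K[\tau]^{b_0},\qquad \tau=uz .
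\]
A monomial entry leading from degree $m=(Y,c)$ to degree $m'=(Y',c')$ turns into $\xi^{Y-Y'}\tau^{a(m)-a(m')}$.

The homology modules $H_0=\operatorname{Coker}A$ and $H_1=\operatorname{Ker}A/\operatorname{Im}B$ are the degree zero parts of $\operatorname{Tor}_0$ and $\operatorname{Tor}_1$ of $M$ with $K[u,z]$. So they are the homology of the Koszul complex $0\to M_{-2}\to M_{-1}^{\oplus2}\to M_0\to0$, on which $\tau$ acts as $t^{n_1}/\xi_1$. By the independence of the $\xi_i$, the elements $\ell_1,\ell_2$ generate the unit ideal of $K[t^{\pm g}]$. Hence $H_0$ and $H_1$ are killed by a power of $\tau$. It follows that $A$ and $B$ have ranks $b_0$ and $b_1-b_0$, that $\dim H_0$ is the least $\tau$-order of a $b_0$-minor of $A$, and that $\dim H_1$ is the least $\tau$-order of a $(b_1-b_0)$-minor of $B$. By Lemma \ref{lem:koszul}, $\Delta=\dim H_1-\dim H_0$.

{\em Step 2: lifting to two variables.} Let $n$ be a common denominator of $p$ and $q$. In the entries above we replace $\tau^{a(m)-a(m')}$ by
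\[
\tau_1^{\,n(p(m)-p(m'))}\,\tau_2^{\,n(q(m)-q(m'))}.
\]
By (ii) and (iii) this defines matrices $A',B'$ over $K[\tau_1,\tau_2]$. We still have $A'B'=0$, because all products leading from $m$ to $m''$ acquire the same factor. Setting $\tau_1=\tau_2=\theta$ gives back $A$ and $B$ with $\tau=\theta^n$. In particular the ranks are unchanged, and the columns of $B'$ span the kernel of $A'$ over the fraction field.

The Pl\"ucker coordinates of this kernel are, up to sign, the maximal minors of $A'$. Let $D$ be the greatest common divisor of these minors. For any $b_1-b_0$ columns of $B'$, the vector of their maximal minors is therefore a polynomial multiple of the vector of signed maximal minors of $A'$ divided by $D$. Specializing, we obtain
\begin{equation}\label{eq:gcd}
n\dim H_1\ge n\dim H_0-\operatorname{ord}_\theta D(\theta,\theta).
\end{equation}

{\em Step 3: the order of $D$.} For a successor map $s$, consider the minor of $A'$ whose columns are the pairs $E=\{\lambda,s\lambda\}$ with $\lambda\in V/L_0$. The column of $E$ has the term
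\[
\xi^{Y_E-\bar\lambda}\,\tau_1^{\,n(p(E)-p(\lambda))}\,\tau_2^{\,n(q(E)-q(\lambda))}
\]
in the row of $\lambda$, and the negative of the analogous term in the row of $s\lambda$. Up to sign, the minor is the product of the displayed terms times one factor
\[
1-\xi^{-\bar\mu}\,\tau_1^{-n\varphi(\mu)}\,\tau_2^{-n(|\bar\mu|-\varphi(\mu))}
\]
for each cycle of $s$ in $V/L_0$. Here $\mu\in L_0$ is the total displacement along the cycle. Since $s$ has no periodic points, $\mu\neq0$, and so $\xi^{\bar\mu}\ne1$. Each such factor is therefore nonzero and has order at most $0$ in $\tau_1$ and in $\tau_2$. Applying this to $s$ and to $s'$ gives
\[
\operatorname{ord}_{\tau_1}D\le nC_p(s),\qquad \operatorname{ord}_{\tau_2}D\le nC_q(s').
\]
Finally choose $0\neq\mu\in L_0$ with $\varphi(\mu)=0$. The minor for the successor map $\lambda\mapsto\lambda+\mu$ is a monomial times a polynomial in $\tau_2$. So $D$ is a monomial times a polynomial with nonzero constant term. Hence $\operatorname{ord}_\theta D(\theta,\theta)\le nC_p(s)+nC_q(s')$, and \eqref{eq:gcd} completes the proof.
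\end{proof}

Splittings are obtained by the usual infimum formula for extending a Lipschitz function.

\begin{Lemma}\label{lem:split}
Let $U\subset\{0,\dots,\beta\}$ contain $g$ consecutive integers, and suppose that $r_i=0$ for $i\notin U$. Let $\varphi\colon L\to\QQ$ be a linear map such that
\[
\varphi(\lambda'-\lambda)\le a(\{\lambda,\lambda'\})-h(\lambda)
\]
for all vertices $\lambda,\lambda'$ with levels in $U$. Then there is a splitting with $p(\lambda)=\varphi(\lambda)$ for all these vertices.
\end{Lemma}

\begin{proof}
Fix $j$, and let $\vee$ denote the componentwise maximum. For $Y\in\ZZ^3$ put
\[
P(Y)=\inf_{\lambda}\bigl(\varphi(\lambda)+\max\{0,|Y\vee\bar\lambda|-h(\lambda)\}\bigr),
\]
where $\lambda$ runs over the vertices in $V_j$ with level in $U$. Let $\lambda'$ be such a vertex, and suppose that $Y\ge\bar\lambda'$ and $|Y|=h(\lambda')$. Then the term of $\lambda$ is at least $\varphi(\lambda)+a(\{\lambda,\lambda'\})-h(\lambda)\ge\varphi(\lambda')$, with equality for $\lambda=\lambda'$. Thus $P(Y)=\varphi(\lambda')$ for all such $Y$. Every term of the infimum satisfies
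\begin{equation}\label{eq:lip}
0\le P(Y')-P(Y)\le|Y'|-|Y|\qquad\text{for }Y\le Y'
\end{equation}
in place of $P$. Hence $P$ is finite everywhere and satisfies \eqref{eq:lip} too.

Given $F$, choose $Y\ge Y_F$ with $|Y|=a(F)$, and put $p(F)=P(Y)$ and $q(F)=a(F)-p(F)$. If $Y$ is not unique, then $a(F)=h(\lambda')>|Y_F|$ for some $\lambda'\in F$. The level of $\lambda'$ is then in $U$, so $P(Y)=\varphi(\lambda')$ for every choice of $Y$. If $m_F\le m_{F'}$ and $Y'$ has been chosen for $F'$, we can choose $Y\le Y'$ for $F$. So (ii) follows from \eqref{eq:lip}. Conditions (i) and (iii) are clear.
\end{proof}

It remains to find a good linear map $\varphi$. Fix $\varepsilon\in\{0,1\}$, a positive integer $\rho$, and $N\in\{g,g+1,\dots,\infty\}$. For $\mu\in\ZZ^4$ put $\|\mu\|=|\bar\mu|+\varepsilon\mu_4$ and
\[
c(\mu)=\max\{0,\ \|\mu\|,\ \|\mu^+\|-\rho\}.
\]
Note that $c(-\mu)=c(\mu)-\|\mu\|$. Let $\mathcal P$ be the set of all $\varphi\in\operatorname{Hom}(L,\mathbb R)$ with $\varphi(\mu)\le c(\mu)$ for all $\mu\in L$ such that $-N\le\mu_4\le N$.

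\begin{Lemma}\label{lem:polytope}
Assume that no nonzero $\mu\in L$ satisfies $\|\mu^+\|=\|\mu^-\|\le\rho$. Then $\mathcal P$ is a rational polytope of dimension three. Moreover, there are a face $\mathcal F$ of positive dimension and nonzero vectors $\mu',\mu''\in L$ with $-N\le\mu'_4\le0\le\mu''_4\le N$ such that $\varphi(\mu')=c(\mu')$ and $\varphi(\mu'')=c(\mu'')$ for all $\varphi\in\mathcal F$. They can be chosen so that either
\begin{enumerate}
\item[{\em (a)}] $\mu'=\mu''$, or
\item[{\em (b)}] $\mu'_4<0<\mu''_4$, and $\mu',\mu''$ are linearly independent.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $c(\mu)=\|\mu^+\|-e(\mu)$ with $e(\mu)=\min\{\|\mu^+\|,\|\mu^-\|,\rho\}$. Suppose that $\nu\in L$ satisfies $\nu^+\le\mu^+$, $\nu^-\le\mu^-$ and $e(\nu)=e(\mu)$. Then $c(\mu)\ge c(\nu)+c(\mu-\nu)$, so the inequality for $\mu$ follows from those for $\nu$ and $\mu-\nu$. Since $e$ takes finitely many values, Dickson's lemma shows that finitely many inequalities define $\mathcal P$.

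The vectors $\mu$ under consideration span a lattice of rank three and come in opposite pairs, so $\mathcal P$ is bounded. By assumption, $\|\mu\|/2<c(\mu)$ for $\mu\neq0$. So the map $\mu\mapsto\|\mu\|/2$ is an interior point of $\mathcal P$.

Choose a defining vector $\mu$ for each facet. If one of them has $\mu_4=0$, take this facet as $\mathcal F$ and put $\mu'=\mu''=\mu$. Otherwise both signs of $\mu_4$ occur, as $\mathcal P$ is bounded. The adjacency graph of the facets is connected, so two facets of opposite sign share an edge. Take this edge as $\mathcal F$.
\end{proof}

With $\mu'$ and $\mu''$ we associate a map $\sigma$ on the vectors $\lambda\in L$ of level $j-\lambda_4\ge0$. In case (a) we put $\sigma\lambda=\lambda+\mu'$ and $T=1$. In case (b) we put $T=\mu''_4-\mu'_4$ and
\[
\sigma\lambda=\begin{cases}\lambda+\mu'&\text{if the remainder of $i(\lambda)$ modulo $T$ is less than $\mu''_4$,}\\ \lambda+\mu''&\text{otherwise.}\end{cases}
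\]
In either case $\sigma$ is a bijection without periodic points, and it preserves the integer part of $i(\lambda)/T$.

\section{Ideals generated by three monomials}\label{sec:ideal}

The inequality is easiest to apply when all the $r_i$ are equal. In this section the generators of $H$ need not be minimal.

\begin{Theorem}\label{thm:ideal}
The Hilbert function of $\af=(t^{n_1},t^{n_2},t^{n_3})R$ is non-decreasing.
\end{Theorem}

\begin{proof}
Fix $k\ge1$. Suppose first that there is $0\ne\mu\in L$ with $|\bar\mu^+|=|\bar\mu^-|\le k+1$. We may assume $\mu_4\le0$. With $\ell_1,\ell_2$ as in the proof of Proposition \ref{prop:ineq}, the module $\af^{k+1}/(\ell_1,\ell_2)\af^k$ is generated by the class of $x_1^{k+1}$. The relation $x^{\mu^+}=x^{\mu^-}$ shows that this class is killed by $\xi^{\bar\mu^+}-\xi^{\bar\mu^-}x_4^{-\mu_4}$, which is a unit of $R_\mm$. Hence $\HF_\af(k)\ge\HF_\af(k-1)$ by Lemma \ref{lem:koszul}.

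Otherwise Lemma \ref{lem:polytope} applies with $\varepsilon=0$, $\rho=k+1$ and $N=\infty$. Choose a rational point $\varphi\in\mathcal F$ and an integer $\beta\ge n_1$ such that $T$ divides $\beta+1$. Then $\sigma$ permutes each $V_j$. Put $r_i=k+1$ for all $i$. Since $R=\sum_{i<n_1}t^{in_4}R_0$, we have $M_e=\af^{k+1+e}$ for $e\ge-2$. So $\Delta=\HF_\af(k)-\HF_\af(k-1)$.

For any two vertices, $a(\{\lambda,\lambda+\mu\})-h(\lambda)=c(\mu)$. Hence Lemma \ref{lem:split} gives a splitting with $p(\lambda)=\varphi(\lambda)$ for all vertices. For $E=\{\lambda,\sigma\lambda\}$ we get
\[
p(E)+q(E)=h(\lambda)+\varphi(\sigma\lambda-\lambda)=p(\sigma\lambda)+q(\lambda).
\]
By (ii) this forces $p(E)=p(\sigma\lambda)$ and $q(E)=q(\lambda)$. Thus $C_p(\sigma^{-1})=C_q(\sigma)=0$, and $\Delta\ge0$ by Proposition \ref{prop:ineq}.
\end{proof}

\section{The degrees in which the Hilbert function can decrease}\label{sec:main}

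Let $H$ be minimally generated by $n_1,\dots,n_4$. For a move $\nu$ with $\nu_4<0$ we put $w(\nu)=-\nu_4$ and $b(\nu)=|\bar\nu^-|$, so that $\nu$ has degree $w(\nu)+b(\nu)$. The proof of the main theorem rests on the following criterion.

\begin{Proposition}\label{prop:criterion}
Let $k$ be an integer with the following properties.
\begin{enumerate}
\item[{\em (1)}] Every move $\nu$ of degree at most $k$ has $\nu_4<0$.
\item[{\em (2)}] On the set of these moves, each of the functions $w$ and $b$ attains its minimum at a move of degree at most $k-2d$.
\item[{\em (3)}] $I^*$ has at least two minimal generators of degree at most $k-2d$.
\end{enumerate}
Then $\HF(k)\ge\HF(k-1)$.
\end{Proposition}

\begin{proof}
By (1), no move $\nu$ of degree at most $k$ has $|\nu|=0$, since $-\nu$ would be a move of the same degree. Thus $J_k$ is a monomial ideal. We call a monomial of degree at most $k$ {\em standard} if it is not in $J_k$.

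Choose one move for each minimal monomial generator of $J_{k-2d}$, and let $\mathcal N$ be the set of these moves. No two of them are proportional. One of them, $\nu_0$, has degree $d$. Let $\alpha\ge1$ be the minimum of $w$ in (2), and let $k-\beta$ be the minimum of $b$. We say that $\nu\in\mathcal N$ {\em covers} the level $i$ if $w(\nu)\le i\le k-b(\nu)$.

Each $\nu\in\mathcal N$ covers at least $2d+1$ consecutive levels, all in $[\alpha,\beta]$. The move $\nu_0$ covers all but $d$ of the levels $0,\dots,k$. By (2), both $\alpha$ and $\beta$ are covered. Hence every level in $[\alpha,\beta]$ is covered by some element of $\mathcal N$. We also note that $g\le\alpha\le d$, and that $w(\nu)\le\beta-2d\le\beta-\alpha$ for $\nu\in\mathcal N$.

{\em Step 1: passage to a module.} Put $r_i=0$ for $i<\alpha$ and $r_i=k+1-i$ for $\alpha\le i\le\beta$. We claim that
\begin{equation}\label{eq:count}
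\HF(k)-\HF(k-1)\ge\Delta+\sum_{i<\alpha}(k+1-i).
\end{equation}
Call $u_4$ the level of the monomial $x^u$. Let $l\in\{k-1,k\}$ and $e=l-k-1$. A power of $t$ lies in $M_e\setminus M_{e+1}$ if and only if it is the image of no monomial of level less than $\alpha$, and the largest degree of a monomial of level at most $\beta$ mapping to it is $l$.

If $x^u$ has degree at most $k$, and $x^v\ne x^u$ has the same image and at least the same degree, then $v_4<u_4$ by (1). It follows that the powers just described are the images of the standard monomials of degree $l$ with level in $[\alpha,\beta]$, and that these images are distinct.

All monomials of degree at most $k$ with level outside $[\alpha,\beta]$ are standard. A level $i<\alpha$ contributes $k+1-i$ to $\HF(k)-\HF(k-1)$, and a level $i>\beta$ contributes a nonnegative amount. This proves \eqref{eq:count}.

{\em Step 2: the splitting.} Lemma \ref{lem:polytope} applies with $\varepsilon=1$, $\rho=k+1-\alpha\le k$ and $N=\beta-\alpha$. Let $\varphi$ be a rational point in the relative interior of $\mathcal F$, and put $\psi(\mu)=|\mu|-\varphi(\mu)$.

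If $\mu\neq 0$ and $c(\mu)=0$, then $-\mu$ is a move of degree at most $\rho$, and so $\mu_4>0$ by (1). Therefore
\begin{equation}\label{eq:signs}
\varphi(\mu')=c(\mu')>0,\quad \varphi(\mu'')\ge0,\quad \psi(-\mu'')=c(-\mu'')>0,\quad\psi(-\mu')\ge0 .
\end{equation}
For $\nu\in\mathcal N$ we have $c(-\nu)=0$ and $c(\nu)=|\nu|$, so $\varphi(\nu)\ge0$ and $\psi(\nu)\ge0$.

At most one $\nu\in\mathcal N$ has $\varphi(\nu)=0$. Indeed, such an equality holds on all of $\mathcal F$. Two of them would confine $\mathcal F$ to a line through the origin, and this line meets the plane $\varphi(\mu')=c(\mu')>0$ in at most one point. In the same way, using $-\mu''$, at most one $\nu\in\mathcal N$ has $\psi(\nu)=0$.

Call a vertex {\em upper} if its level is at least $\alpha$, and {\em lower} otherwise. For $\lambda\in V_j$ put
\[
h^*(\lambda)=|\bar\lambda|+k+1-i(\lambda)=|\lambda|+k+1-j,\qquad \psi^*(\lambda)=h^*(\lambda)-\varphi(\lambda).
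\]
Then $h\le h^*$, with equality on upper vertices. If $E=\{\lambda,\lambda+\mu\}$ and $i_0$ is the smaller of the two levels, then
\begin{equation}\label{eq:edge}
\max\{h^*(\lambda),h^*(\lambda+\mu),|Y_E|\}=h^*(\lambda)+\max\{0,|\mu|,|\mu^+|-(k+1-i_0)\}.
\end{equation}
If both vertices are upper, then $-N\le\mu_4\le N$, and \eqref{eq:edge} gives $a(E)-h(\lambda)\ge c(\mu)\ge\varphi(\mu)$. By Lemma \ref{lem:split} there is a splitting with $p=\varphi$ and $q=\psi^*$ on the upper vertices.

{\em Step 3: the successor maps.} We allow three kinds of steps from a vertex $\lambda$:
\begin{enumerate}
\item[(A)] to $\lambda-\nu$, if $\nu\in\mathcal N$ covers $i(\lambda)$;
\item[(B)] to $\lambda+\nu$, if $\lambda$ is upper, $\nu\in\mathcal N$ covers $i(\lambda+\nu)$, and $\varphi(\nu)=0$;
\item[(C)] to $\sigma^{-1}\lambda$, if $\lambda$ is lower.
\end{enumerate}
Since $\alpha-1+N\le\beta$, both $\sigma\lambda$ and $\sigma^{-1}\lambda$ are vertices when $\lambda$ is lower.

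Steps (A) and (B) cost nothing. In (A), the pair $E=\{\lambda,\lambda-\nu\}$ has $|Y_E|=|\bar\lambda|+b(\nu)\le h(\lambda)$ and $h(\lambda-\nu)\le h(\lambda)$. So $a(E)=a(\lambda)$, and hence $p(E)=p(\lambda)$ and $q(E)=q(\lambda)$. In (B), the same argument gives $p(\{\lambda,\lambda+\nu\})=\varphi(\lambda+\nu)=p(\lambda)$.

By \eqref{eq:signs}, no step increases $\varphi$. Call a step {\em strict} if it decreases $\varphi$. We claim that from every vertex some sequence of steps leads to a strict one.

From a lower vertex, step (C) is either strict or raises the level. So we may start at an upper vertex, of level $i$. If $i$ is covered by a move with $\varphi>0$, we use (A). Otherwise $i$ is covered only by the unique $\nu\in\mathcal N$ with $\varphi(\nu)=0$, and there are two cases.

Suppose that $w(\nu)\le d$. By (3) there is $\nu'\in\mathcal N\setminus\{\nu\}$ such that one of $\nu,\nu'$ is $\nu_0$. These two moves cover at least $d+1$ consecutive levels in common, and one of these levels is congruent to $i$ modulo $w(\nu)$. We reach it by steps (A) or (B) along $\nu$, and then take the strict step along $\nu'$.

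Suppose that $w(\nu)>d$. Then $i>d$, and $\nu_0$ does not cover $i$, so $i>k-d$. Hence $i-w(\nu)>d\ge\alpha$. Thus (A) leads to an upper vertex of smaller level, and the claim follows by induction on $i$.

Let $s\lambda$ be the first step of a shortest sequence from $\lambda$ that ends with a strict step, chosen compatibly with $L_0$. A periodic orbit of $s$ would contain no strict step, so the length of the shortest sequence would drop all along it. Thus $s$ is a successor map.

Replacing $\varphi$, $p$, $\sigma^{-1}$ by $\psi$, $q$, $\sigma$, and using the last two relations in \eqref{eq:signs}, we obtain a second successor map $s'$. It equals $\sigma$ on the lower vertices, and the upper vertices contribute nothing to $C_q(s')$.

{\em Step 4: the cost.} For a lower vertex $\lambda$ we have
\[
p(\lambda)+q(\lambda)=|\bar\lambda|=\varphi(\lambda)+\psi^*(\lambda)-(k+1-i(\lambda)).
\]
Therefore $C_p(s)+C_q(s')=\sum_{i<\alpha}(k+1-i)+\Sigma$, where
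\[
\Sigma=\sum_{\lambda}\Bigl(\bigl[p(\{\sigma^{-1}\lambda,\lambda\})-\varphi(\lambda)\bigr]+\bigl[q(\{\lambda,\sigma\lambda\})-\psi^*(\lambda)\bigr]\Bigr)
\]
and the sum runs over the lower vertices modulo $L_0$.

Let $E=\{\lambda,\sigma\lambda\}$ contain a lower vertex, and put $\mu=\sigma\lambda-\lambda$. By \eqref{eq:edge}, $a(E)\le h^*(\lambda)+c(\mu)=h^*(\lambda)+\varphi(\mu)$. This says that
\[
\bigl[p(E)-\varphi(\sigma\lambda)\bigr]+\bigl[q(E)-\psi^*(\lambda)\bigr]\le0 .
\]
A bracket belonging to an upper vertex is nonnegative by (ii), so it may be omitted. Summing over all such pairs $E$ modulo $L_0$ gives $\Sigma\le0$. Now Proposition \ref{prop:ineq} yields $\Delta\ge-\sum_{i<\alpha}(k+1-i)$, and \eqref{eq:count} completes the proof.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{thm:main}
Let $H$ be minimally generated by four elements, and let $d$ be the least degree of a nonzero form in $I^*$. Then $\HF$ decreases in at most $2d^2+d-2$ degrees. If it decreases in degree $k$, then $I^*$ has a minimal generator of degree $e$ with $k-2d<e\le k$.
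\end{Theorem}

\begin{proof}
Suppose that $\HF$ decreases in degree $k$. If $k\ge k_1$, then $k\le k_1+d-3$ by Lemma \ref{lem:factor}(a). This leaves $d-2$ values of $k$, and $k_1$ is the degree of a minimal generator of $I^*$.

Now let $k<k_1$. By Lemma \ref{lem:factor}(b) we have $k\ge k_2$, where $k_2$ is the least $l$ for which $J_l$ is not principal. By Lemma \ref{lem:factor}(c) we may assume that all moves of degree less than $k_1$ have negative last coordinate.

For $k_2\le l<k_1$ let $w_l$ and $b_l$ be the minima of $w$ and $b$ on the moves of degree at most $l$. Both sequences are non-increasing, and $1\le w_l+b_l\le d$. Let $\mathcal E$ consist of $k_2$ and of all $e$ with $k_2<e<k_1$ and $(w_e,b_e)\ne(w_{e-1},b_{e-1})$. Then $\mathcal E$ has at most $d$ elements, and each of them is the degree of a minimal generator of $I^*$.

If no $e\in\mathcal E$ satisfied $k-2d<e\le k$, then $k$ would fulfill the hypotheses of Proposition \ref{prop:criterion}. So there is such an $e$, and this leaves at most $2d^2$ values of $k$.
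\end{proof}

\section{Examples and a conjecture}\label{sec:example}

The following family shows how little room there is in Theorem \ref{thm:ideal} and in Proposition \ref{prop:criterion}. Let $B\ge7$, let $m>4B$ be coprime to $B$, and put
\[
n_2=m^2+Bm+B^2,\quad n_1=n_2+m,\quad n_3=n_1+B,\quad n_4=m^3+m^2-B^3 .
\]
The vectors
\[
(-B,0,m,-1),\qquad(m,-B,0,-1),\qquad(0,m+1,-B,-1)
\]
lie in $L$. Their maximal minors are $\pm n_1,\dots,\pm n_4$, so they form a basis of $L$.

If an integer combination $\lambda$ of these vectors has a negative coefficient, then the smallest coefficient produces a coordinate of $\bar\lambda$ that is less than $-3B$. If the coefficients are nonnegative and not all zero, then $|\lambda|>0$, and $x^{\lambda^-}$ is a multiple of $x_4^3$ or of some $x_4x_i^B$ with $i\le3$. Hence $d=3$ and
\[
J_{3B}=(x_4^3,\ x_4x_1^B,\ x_4x_2^B,\ x_4x_3^B).
\]
The tangent cone has depth zero, since $x_4^2(x_1x_2x_3)^{B-1}$ lies in its socle.

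Let $\delta$ be the first difference of the Hilbert function of $K[x_1,x_2,x_3]/(x_1^B,x_2^B,x_3^B)$. Then $\delta(2B-2)=2-B$, $\delta(2B-1)=-B$ and $\delta(2B)=1-B$. For $k\le3B$ we get
\[
\HF(k)-\HF(k-1)=k+1+\delta(k-1)+\delta(k-2).
\]
Proposition \ref{prop:criterion} applies for $B+7\le k\le3B$. At $k=2B$ the monomials divisible by $x_4$ contribute $2-2B$, and the whole difference is only $3$.

Similarly, for $\af=(t^{n_1},t^{n_2},t^{n_3})$ and $k\le3B$,
\[
\HF_\af(k)-\HF_\af(k-1)=k+1+2\delta(k).
\]
This is $0$ for $k=2B-1$ and $3$ for $k=2B$. So $\HF_\af$ need not increase strictly before it reaches its final value.

The degrees left open by Theorem \ref{thm:main} are those immediately after $I^*$ acquires a second generator, after one of the minima $w_l$, $b_l$ drops, or after the common factor disappears. We have not been able to treat these degrees, and we know of no example with a decrease in one of them. We expect the answer to Sally's question to be positive in this case.

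\begin{Conjecture}
The Hilbert function of a numerical semigroup ring with four generators is non-decreasing.
\end{Conjecture}

\end{document}
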